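\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\real}{{\bf R}}
\newcommand{\bE}{{\bf E}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large A Short Proof of Exponential Convergence to the Non-Equilibrium
Stationary State of an Anharmonic Chain}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Rey-Bellet and Thomas \cite{RT} showed that a chain of anharmonic oscillators
between two heat reservoirs relaxes exponentially fast to a unique stationary
state, provided that the interaction grows at least as fast as the pinning. We
give a short proof of their theorem under the same hypotheses. The high-energy
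scaling analysis is replaced by one deterministic inequality, proved by
integration by parts. It bounds the energy of a forced chain by the force and by
the variance in time of the position of the first particle.
\end{abstract}

\section{Introduction}\label{intro}

A mechanical system placed between reservoirs at different temperatures is
expected to settle into a stationary non-equilibrium state (SNS). There is in
general no formula for this state. Its existence and its stability have to be read
off the dynamics, and the main obstacle is that energy may be stored where the
reservoirs do not reach it.

We consider the standard example, a finite chain of oscillators with a reservoir
at each end. For anharmonic chains, existence and uniqueness of the SNS go back to
Eckmann, Pillet and Rey-Bellet \cite{EPR1,EPR2} and to Eckmann and Hairer
\cite{EH}. Rey-Bellet and Thomas \cite{RT} obtained exponential convergence from a
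Liapunov function. Their method was adapted to Langevin reservoirs by Carmona
\cite{Ca} and to networks by Cuneo, Eckmann, Hairer and Rey-Bellet \cite{CEHR}.
Quantitative results are available for weakly anharmonic chains \cite{Me,Lu}. When
the pinning is stiffer than the interaction, relaxation can be slow \cite{HM1}.

The chain consists of $n$ particles with $(p_i,q_i)\in\real^d\times\real^d$ and
has the Hamiltonian
\[
H(p,q)=\frac{|p|^2}{2}+V(q)\,,\qquad
V(q)=\sum_{i=1}^nU^{(1)}_i(q_i)+\sum_{i=1}^{n-1}U^{(2)}(q_i-q_{i+1})\,.
\]
The reservoirs are free wave fields, coupled linearly to $q_1$ and $q_n$ and
initially at temperatures $T_L,T_R>0$. The coupling adds a quadratic term to the
pinning at the two ends. As in \cite{RT}, we include this term in $V$, which is why
the pinning may depend on the site. The assumptions are as follows.

\begin{itemize}
\item {\bf H1 Growth}: The potentials are $C^\infty$, and there are exponents
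$k_2\ge k_1\ge2$ with the following property. Each potential $U$, with
$\kappa=k_1$ for $U^{(1)}_i$ and $\kappa=k_2$ for $U^{(2)}$, satisfies for some
$a>0$, as $|x|\to\infty$,
\[
\nabla U(x)=a\kappa|x|^{\kappa-2}x+o(|x|^{\kappa-1})\,,\qquad
\|\partial^2U(x)\|=O(|x|^{\kappa-2})\,.
\]
\item {\bf H2 Non-degeneracy}: For every $x\in\real^d$, the vectors
$\partial^\alpha\nabla U^{(2)}(x)$ with $|\alpha|\ge1$ span $\real^d$.
\item {\bf H3 Coupling}: The memory kernel of each reservoir is
$\lambda^2e^{-\gamma|t|}$, with $\lambda,\gamma>0$. This is the coupling analyzed
in \cite{RT}.
\end{itemize}

Write $\bE_{LR}$ for the average over the initial data of the reservoirs. In terms
of the chain alone the result reads as follows. The full statement is Theorem
\ref{main}.

\begin{theorem}\label{main1}
Assume {\bf H1}--{\bf H3}. There is a probability measure $\nu(dp,dq)$, with an
everywhere positive density, such that for every measurable $f$ of at most
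polynomial growth and every initial condition $(p,q)$,
\[
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau f(p(t),q(t))\,dt=\int f\,d\nu
\]
almost surely, and
\[
\Big|\bE_{LR}\,f(p(t),q(t))-\int f\,d\nu\Big|\le C_f(p,q)\,e^{-ct}\,,
\]
where $c>0$ and $\int C_f\,d\nu<\infty$.
\end{theorem}

The difficulty is to show that a chain with high energy loses some of it through
its ends. In \cite{RT} this is done by rescaling space and time, studying the
limiting dynamics by compactness, and proving that most random paths track
deterministic ones. For $k_2\ge6$ the estimate must then be iterated over many
short time intervals. In \cite{Ca} the tracking is replaced by continuity of
stochastic equations in their coefficients, but the scaling limit remains. Both
papers contain an oversight, which is corrected in \cite{CEHR} by dividing phase
space into two regions, according to whether the interaction or the pinning
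dominates.

Our proof uses no scaling limit and no comparison dynamics, and it treats all
exponents and all of phase space together. It rests on the inequality
\begin{equation}\label{key0}
\max_{0\le t\le1}H^{1/k_2}\le C\big(1+\sigma(q_1)+\|F\|_{L^2(0,1)}\big)\,,
\end{equation}
valid for the chain driven by any continuous force $F$. Here $\sigma(q_1)$ is the
standard deviation of $q_1(t)$ over the unit time interval. There are two steps.
First, the covariance in time between the length of a spring and its tension shows
that if the first $i$ particles move little, then so does the next one. Second,
the virial theorem shows that a chain whose particles all move little has little
energy. Since \eqref{key0} can be applied to every realization of the noise, the
Liapunov bound follows in a few lines.

The inequality \eqref{key0} and its proof are the new part of this paper. The first
step is a quantitative form of the observation in \cite{RT} that a chain whose end
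is at rest is at rest. Integrating an equation against a multiplier is a classical
way to prove observability of waves \cite{Ko}. Other approaches to degenerate
damping use time-averaged coercivity \cite{BL} or strict Liapunov functions for
deterministic chains \cite{DLS}. The rest of our argument follows the plan of
\cite{RT}, from which we take the exponential of the energy as Liapunov function,
the use of H\"older's inequality in Theorem \ref{liapunov}, and the bracket
computation. Apart from textbook material, the proof of Theorem \ref{main} quotes
only the theorems of H\"ormander and Harris, both stated below.

Sec.~\ref{result} contains the stochastic equations and the main theorem. In
Sec.~\ref{dissipation} we prove \eqref{key0} and derive the Liapunov bound.
Sec.~\ref{local} deals with smoothness and accessibility, and Sec.~\ref{proof}
completes the proof.

\section{Effective Equations}\label{result}

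Integrating out the fields \cite{EPR1,RT} leaves on the first particle the force
\[
-\lambda r_L(t)=-\lambda^2\int_0^te^{-\gamma(t-s)}p_1(s)\,ds-\xi_L(t)\,,
\]
where $\xi_L$ is a centered Gaussian process with covariance
$T_L\lambda^2e^{-\gamma|t-s|}$. An analogous force $-\lambda r_R$ acts on the last
particle. Put $r=(r_L,r_R)$ and $\Lambda p=(\lambda p_1,\lambda p_n)$, and let $T$
be the matrix ${\rm diag}(T_L,T_R)$ on $\real^{2d}$. Since $\xi_L$ and $\xi_R$ are
independent Ornstein--Uhlenbeck processes, $x=(p,q,r)\in X=\real^{2d(n+1)}$ solves
\begin{equation}\label{sde}
\dot q=p\,,\qquad \dot p=-\nabla V(q)-\Lambda^Tr\,,\qquad
dr=(-\gamma r+\Lambda p)\,dt+dB\,,
\end{equation}
where $B=(2\gamma T)^{1/2}\omega$ and $\omega$ is a standard Brownian motion. In
Theorem \ref{main1}, $r(0)$ is centered Gaussian with covariance $T$ and
independent of $\omega$. Elsewhere the initial point $x$ is arbitrary. The
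generator is
\[
L=\gamma\nabla_r\cdot T\nabla_r+X_0\,,\qquad
X_0=p\cdot\nabla_q-(\nabla V+\Lambda^Tr)\cdot\nabla_p
+(\Lambda p-\gamma r)\cdot\nabla_r\,.
\]

By {\bf H1}, each potential satisfies $U(x)=a|x|^\kappa+o(|x|^\kappa)$ and
$x\cdot\nabla U(x)\ge U(x)-C$. Adding constants, we assume that all potentials are
non-negative. The letters $C,c$ denote positive constants which may change from
line to line.

The integrated form of \eqref{sde} has a unique global solution for {\em every}
continuous path $B$ with $B(0)=0$. Indeed, $(p,q,z)$ with $z=r-B$ solves an
ordinary differential equation, along which
\[
\frac{d}{dt}\Big(H+\frac{|z|^2}{2}\Big)=-\Lambda p\cdot B-\gamma z\cdot(z+B)
\le C\big(H+|z|^2+|B|^2\big)\,.
\]
By Gronwall's lemma, the solution depends continuously on $B$, uniformly on bounded
time intervals. The same holds for the {\em companion equation}, which is
\eqref{sde} with $-\gamma r$ replaced by $+\gamma r$.

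Let $P_t(x,dy)$ be the transition probabilities of \eqref{sde} and
$P_tf(x)=\bE_xf(x(t))$. Set $T_{\max}=\max\{T_L,T_R\}$ and
\[
G(x)=H(p,q)+\frac{|r|^2}{2}\,,\qquad
\|f\|_\theta=\sup_{x\in X}|f(x)|\,e^{-\theta G(x)}\,.
\]
The following is Theorem 2.1 of \cite{RT}.

\begin{theorem}\label{main}
Assume {\bf H1} and {\bf H2}. Then $P_t(x,dy)=\pi_t(x,y)\,dy$ with
$\pi\in C^\infty((0,\infty)\times X\times X)$. There is a unique invariant
probability measure $\mu$, and it has a $C^\infty$, everywhere positive density.
For every $0<\theta<1/T_{\max}$ we have $\int e^{\theta G}d\mu<\infty$, and there
are $C,c>0$ such that for all $t\ge0$ and $x\in X$,
\begin{equation}\label{conv}
\sup_{\|f\|_\theta\le1}\Big|P_tf(x)-\int f\,d\mu\Big|\le Ce^{-ct}e^{\theta G(x)}\,.
\end{equation}
Equivalently, the operator norm of $P_t-\mu$ with respect to $\|\cdot\|_\theta$ is
at most $Ce^{-ct}$. Moreover,
\begin{equation}\label{corr}
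\Big|\int g\,P_tf\,d\mu-\int f\,d\mu\int g\,d\mu\Big|
\le Ce^{-ct}\,\|f^2\|_\theta^{1/2}\|g^2\|_\theta^{1/2}\,.
\end{equation}
\end{theorem}

\begin{corollary}\label{lln}
For every $x\in X$ and $f\in L^1(\mu)$, almost surely
$\tau^{-1}\int_1^\tau f(x(t))\,dt\to\int f\,d\mu$ as $\tau\to\infty$. If $f$ is
locally bounded, the integral may be started at $0$.
\end{corollary}

\begin{remark}
In \cite{RT} the limits in {\bf H1} are taken along rays, and the Hessian is
bounded by a power of the potential, $\|\partial^2U\|\le(C+DU)^{1-2/\kappa}$. This
implies our form of {\bf H1}. For $s\ge1$ put $m(s)=1+\max_{|x|\le s}|U(x)|$.
Taylor's formula gives $m(s)\le Cs^2m(s)^{1-2/\kappa}$, so $m(s)=O(s^\kappa)$ and
our Hessian bound holds. The maps $x\mapsto s^{1-\kappa}\nabla U(sx)$ are then
equi-Lipschitz on the unit ball, so they converge uniformly.
\end{remark}

\begin{remark}
The introductory version of the theorem in \cite{RT} is worded for a wider class of
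rational couplings, and it describes the density of the marginal $\nu$ as smooth.
The proof there is carried out for Eq.~\eqref{sde} and for the joint density of
$(p,q,r)$. The same is true here, and we make no claim on those two further points.
\end{remark}

Theorem \ref{main} will follow from three properties.
\begin{itemize}
\item {\bf Liapunov function}: $P_1e^{\theta G}\le\frac12e^{\theta G}+K$ (Theorem
\ref{liapunov}).
\item {\bf Smoothness}: $L$ satisfies H\"ormander's condition (Proposition
\ref{brackets}).
\item {\bf Accessibility}: $P_t(x,\cdot)$ charges every non-empty open set
(Proposition \ref{access}).
\end{itemize}

\section{Energy Bound and Liapunov Function}\label{dissipation}

In this section only {\bf H1} is used. We write $k=k_2$, and $\|\cdot\|$ is the
norm of $L^2(0,1)$.

\subsection{A Deterministic Energy Bound}

Let $\phi(t)=630\,t^4(1-t)^4$, a probability density on $[0,1]$. For a
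vector-valued function $u$ define the time average and the standard deviation
\[
\av{u}=\int_0^1u\,\phi\,dt\,,\qquad \sigma(u)=\av{|u-\av u|^2}^{1/2}\,.
\]
Thus $\sigma$ is a seminorm which vanishes on constants, and $\sigma(u)\le C\|u\|$.
The weight is chosen so that $|\phi|+|\dot\phi|+|\ddot\phi|\le C\sqrt\phi$. For
$m=1,2$ and $u,w\in C^m$, integration by parts and the Cauchy--Schwarz inequality
therefore give
\begin{equation}\label{ibp}
|\av{w\cdot u^{(m)}}|=\Big|\int_0^1(\phi w)^{(m)}\cdot(u-\av u)\,dt\Big|
\le C\sigma(u)\sum_{l=0}^m\|w^{(l)}\|\,.
\end{equation}
We also need the elementary inequality
\begin{equation}\label{mono}
(x-y)\cdot\big(|x|^{k-2}x-|y|^{k-2}y\big)\ge2^{1-k}|x-y|^k\,.
\end{equation}
It holds because the left side equals
\[
\tfrac12(|x|^{k-2}+|y|^{k-2})|x-y|^2+\tfrac12(|x|^{k-2}-|y|^{k-2})(|x|^2-|y|^2)\,,
\]
where the second term is non-negative and $\max\{|x|,|y|\}\ge|x-y|/2$.

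\begin{theorem}\label{energy}
There is a constant $C$, depending only on $V$, with the following property. For
every continuous $F:[0,1]\to\real^{dn}$ and every solution of
$\ddot q=-\nabla V(q)+F$, with $p=\dot q$,
\[
\max_{0\le t\le1}H(p(t),q(t))^{1/k}\le C\big(1+\sigma(q_1)+\|F\|\big)\,.
\]
\end{theorem}

\begin{proof}
Put $R=\max_tH^{1/k}$. If there is no such $C$, then along some sequence of
solutions
\[
R\to\infty\,,\qquad\sigma(q_1)=o(R)\,,\qquad\|F\|=o(R)\,.
\]
All symbols $O$ and $o$ refer to this sequence. Let $\delta_i=q_i-q_{i+1}$. Since
$H\le R^k$, we have, uniformly in time,
\[
p=O(R^{k/2})\,,\qquad\delta_i=O(R)\,,\qquad q_i=O(R^{k/k_1})\,.
\]
So the interaction forces are $O(R^{k-1})$ and the pinning forces are
$O(R^{k-k/k_1})$. On the ball which contains $q_i(t)$, and hence also $\av{q_i}$,
the Hessian of $U^{(1)}_i$ is $O(R^{k-2k/k_1})$. Because $2\le k_1\le k$, it follows
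that
\begin{gather}
\|q\|+\|\dot q\|+\|\ddot q\|=O(R^{k-1})\,,\label{size}\\
|\nabla U^{(1)}_i(q_i)-\nabla U^{(1)}_i(\av{q_i})|\le CR^{k-2}|q_i-\av{q_i}|\,.
\label{lip}
\end{gather}

{\em Step 1: $\sigma(q_i)=o(R)$ for all $i$.} This holds for $i=1$. Suppose that it
holds for the particles $1,\dots,i$, where $i<n$. The sum of their equations of
motion is
\[
\nabla U^{(2)}(\delta_i)=\sum_{j\le i}\big(F_j-\ddot q_j-\nabla U^{(1)}_j(q_j)\big)\,.
\]
Multiply by $w=\delta_i-\av{\delta_i}$ and average. As $\av w=0$, we may subtract a
constant from each force, which gives
\begin{multline*}
\big\langle w\cdot\big(\nabla U^{(2)}(\delta_i)-\nabla U^{(2)}(\av{\delta_i})\big)\big\rangle\\
=\sum_{j\le i}\Big(\av{w\cdot F_j}-\av{w\cdot\ddot q_j}
-\big\langle w\cdot\big(\nabla U^{(1)}_j(q_j)-\nabla U^{(1)}_j(\av{q_j})\big)\big\rangle\Big)\,.
\end{multline*}
Since $w=O(R)$, the first term in the sum is $o(R^2)$. The second is
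$O(R^{k-1}\sigma(q_j))$ by \eqref{ibp} and \eqref{size}, and so is the third by
\eqref{lip}. Hence the right side is $o(R^k)$.

On a ball of radius $O(R)$, {\bf H1} gives
$\nabla U^{(2)}(x)=ak|x|^{k-2}x+o(R^{k-1})$ uniformly. By \eqref{mono}, the left
side is therefore at least $c\av{|w|^k}-o(R^k)$. We conclude that
$\sigma(\delta_i)\le\av{|w|^k}^{1/k}=o(R)$, and so
$\sigma(q_{i+1})\le\sigma(q_i)+\sigma(\delta_i)=o(R)$.

{\em Step 2: the virial theorem.} By Step 1, \eqref{ibp} and \eqref{size},
\[
\av{|p|^2}=\av{p\cdot\dot q}=o(R^k)\,,\qquad
\av{q\cdot\nabla V(q)}=\av{q\cdot F}-\av{q\cdot\ddot q}=o(R^k)\,.
\]
Since $V\le q\cdot\nabla V+C$, this gives $\av H=o(R^k)$. On the other hand
$\dot H=p\cdot F$, so on $[0,1]$ the energy varies by at most
$O(R^{k/2})\|F\|=o(R^k)$. Its maximum is $R^k$, hence $\av H=R^k-o(R^k)$. This is a
contradiction.
\end{proof}

\subsection{Dissipation along Every Path}

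The rate at which \eqref{sde} dissipates energy is $\gamma|r|^2$. Theorem
\ref{energy} bounds the total dissipation from below, whatever the noise does.

\begin{corollary}\label{pathwise}
There is $c>0$ such that for every $x\in X$ and every continuous $B$ with $B(0)=0$,
the solution of \eqref{sde} starting at $x$ satisfies
\[
\|r\|^2\ge c\,G(x)^{2/k}-1-\|B\|^2\,.
\]
\end{corollary}

\begin{proof}
Let $M=1+\|r\|+\|B\|$. The last equation in \eqref{sde} says that
\begin{equation}\label{req}
r(0)+\Lambda\big(q(t)-q(0)\big)=r(t)+\gamma\int_0^tr(s)\,ds-B(t)\,.
\end{equation}
The right side has $L^2$ norm at most $CM$, so $\sigma(q_1)\le CM$. Theorem
\ref{energy} with $F=-\Lambda^Tr$ gives $\max_tH\le CM^k$. In particular
$|q(t)-q(0)|\le\max_t|p|\le CM^{k/2}$, and \eqref{req} then yields
$|r(0)|\le CM^{k/2}$. Thus $G(x)\le CM^k$, which is the assertion.
\end{proof}

\subsection{The Liapunov Function}

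\begin{lemma}\label{apriori}
Let $0<\theta<1/T_{\max}$ and $b=\gamma\theta(1-\theta T_{\max})$. Then
\[
\bE_x\exp\Big(\theta G(x(t))+b\int_0^t|r|^2ds\Big)
\le\exp\big(\theta G(x)+\gamma\theta\,\Tr(T)\,t\big)\,.
\]
\end{lemma}

\begin{proof}
We compute
\[
Le^{\theta G}=\gamma\theta\big(\Tr(T)-r\cdot(1-\theta T)r\big)e^{\theta G}
\le\big(\gamma\theta\,\Tr(T)-b|r|^2\big)e^{\theta G}\,.
\]
By It\^o's formula,
$\exp(\theta G(x(t))+b\int_0^t|r|^2ds-\gamma\theta\,\Tr(T)t)$ is a positive local
supermartingale. By Fatou's lemma it is a supermartingale.
\end{proof}

\begin{theorem}\label{liapunov}
For $0<\theta<1/T_{\max}$ there are $C,c>0$ such that
\[
P_1e^{\theta G}\le Ce^{-cG^{2/k}}e^{\theta G}\,.
\]
In particular $P_1e^{\theta G}\le\frac12e^{\theta G}+K$ for some constant $K$.
\end{theorem}

\begin{proof}
Fix $\theta'\in(\theta,1/T_{\max})$, and let $b'$ be the corresponding constant in
Lemma \ref{apriori}. Put $\alpha=\theta/\theta'$ and $\Delta=G(x(1))-G(x)$. For any
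$0<\beta\le\alpha b'/(1-\alpha)$, H\"older's inequality and the lemma give
\[
\bE_xe^{\theta\Delta}
\le\big(\bE_xe^{\theta'\Delta+b'\|r\|^2}\big)^\alpha
\big(\bE_xe^{-\beta\|r\|^2}\big)^{1-\alpha}
\le C\big(\bE_xe^{-\beta\|r\|^2}\big)^{1-\alpha}\,.
\]
By Jensen's inequality
$\bE\,e^{\beta\|B\|^2}\le\int_0^1\bE\,e^{\beta|B(t)|^2}dt$, which is finite for
small $\beta$. For such a $\beta$, Corollary \ref{pathwise} gives
$\bE_xe^{-\beta\|r\|^2}\le Ce^{-cG(x)^{2/k}}$.
\end{proof}

\section{Smoothness and Accessibility}\label{local}

We use H\"ormander's theorem in the following form \cite{Ho,IK}; see also
\cite[Sec.~7]{RB}. Let $L=\sum_{j\ge1}X_j^2+X_0$, with finitely many smooth vector
fields, generate a non-exploding diffusion on $X$. Suppose that the $X_j$ with
$j\ge1$, together with all iterated brackets of $X_0,X_1,\dots$, span $X$ at every
point. Then the transition probabilities have a density in
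$C^\infty((0,\infty)\times X\times X)$, and every distributional solution of
$L^*\rho=0$ is smooth. In our case the $X_j$ are constant multiples of the
components of $\nabla_r$.

\begin{prop}\label{brackets}
Under {\bf H2}, the generator $L$ satisfies this spanning condition.
\end{prop}

\begin{proof}
Fix a point. Let $\mathcal M$ consist of the combinations of the above fields with
coefficients which are smooth near that point. It is closed under brackets with its
own elements and with $X_0$. It contains the components of $\nabla_r$, hence also
those of $\nabla_{p_1}$, because
$[\nabla_{r_L},X_0]=-\gamma\nabla_{r_L}-\lambda\nabla_{p_1}$.

Suppose that $\mathcal M$ contains $\nabla_{p_1},\dots,\nabla_{p_i}$. Then it
contains $\nabla_{q_i}$, which equals $[\nabla_{p_i},X_0]$ modulo $\nabla_r$. If
$i<n$, bracket $X_0$ repeatedly with components of $\nabla_{q_i}$. Modulo
$\nabla_{p_1},\dots,\nabla_{p_i}$, this produces the fields
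\[
(\partial^\alpha\nabla U^{(2)})(q_i-q_{i+1})\cdot\nabla_{p_{i+1}}\,,
\qquad|\alpha|\ge1\,.
\]
By {\bf H2}, $d$ of them are independent near our point, so $\mathcal M$ contains
$\nabla_{p_{i+1}}$. Induction on $i$ finishes the proof.
\end{proof}

The next statement is in \cite{RT}, where it is referred to the control argument of
\cite{EPR2}. We give a direct proof.

\begin{prop}\label{access}
Assume {\bf H1}. Then $P_t(x,A)>0$ for all $t>0$, all $x\in X$ and all non-empty
open sets $A$. The same holds for the companion equation.
\end{prop}

\begin{proof}
The map $B\mapsto x(t)$ is continuous and Wiener measure has full support. It
therefore suffices to show that this map has dense range.

Consider the shorter chain made of the particles $j,\dots,n$, with energy $H_j$,
driven by forces $F\in L^1(0,t)$. Its motion exists up to time $t$, since
$|\frac d{ds}\sqrt{1+H_j}|\le|F|$. By Gronwall's lemma its final state depends
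continuously on $F\in L^1$. We claim that, from any initial state, a dense set of
final states can be reached with a force acting on particle $j$ alone.

For $j=n$ this is clear, as every $C^2$ path is a solution for a suitable force.
Assume the claim for some $j\ge2$, and fix initial and target states for the
particles $j-1,\dots,n$. They prescribe the values of $\delta=q_{j-1}-q_j$ and
$\dot\delta$ at times $0$ and $t$. Call a smooth path $\delta$ admissible if it has
these boundary values.

The map $\nabla U^{(2)}$ is onto, as one sees by minimizing $U^{(2)}(y)-v\cdot y$.
So every step function is the image under $\nabla U^{(2)}$ of a step function, and
the latter is a bounded a.e.\ limit of admissible paths. Hence the forces
$\nabla U^{(2)}(\delta(\cdot))$ with $\delta$ admissible are dense in $L^1$. One of
them, applied to particle $j$, steers the particles $j,\dots,n$ as close to their
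target as we wish. Now define $q_{j-1}=q_j+\delta$. This particle starts in the
given state, ends close to its target, and exerts on particle $j$ exactly the chosen
force. Its own equation holds for a suitable external force. This proves the claim
for $j-1$.

The case $j=1$ gives a path $r=(r_L,0)\in L^1$ whose force $-\Lambda^Tr$ steers
$(p,q)$ close to any given target. Approximate it in $L^1$ by a continuous path with
the required values of $r(0)$ and $r(t)$. Finally, define $B$ by the last equation
in \eqref{sde}, or in the companion equation.
\end{proof}

Two standard consequences follow. The first is obtained as in \cite{MSH}, and the
second is a probabilistic form of Bony's maximum principle \cite{Bo}.

\begin{corollary}\label{small}
Assume {\bf H1} and {\bf H2}.
\begin{enumerate}
\item[(a)] For every compact $S\subset X$ there is a non-zero measure $m$ such that
$P_1(x,\cdot)\ge m$ for all $x\in S$.
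\item[(b)] Every invariant probability measure has a smooth, everywhere positive
density.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Since $\pi_{1/2}$ is continuous and not identically zero, there are open balls
$A,A'$ and $\epsilon>0$ with $\pi_{1/2}\ge\epsilon$ on $A\times A'$. The function
$x\mapsto P_{1/2}(x,A)$ is positive by Proposition \ref{access}, and lower
semicontinuous by Fatou's lemma. So it is at least some $\epsilon'>0$ on $S$. Take
$m(dy)=\epsilon\epsilon'{\bf 1}_{A'}(y)\,dy$.

(b) An invariant measure solves $L^*\rho=0$, so it has a smooth density $\rho\ge0$.
Here $L^*=\gamma\nabla_r\cdot T\nabla_r-X_0+2d\gamma$. Hence
$\tilde\rho(p,q,r)=\rho(-p,q,r)$ satisfies
$\tilde L\tilde\rho=-2d\gamma\tilde\rho\le0$, where $\tilde L$ is the generator of
the companion process $\tilde x(t)$. Thus $\tilde\rho(\tilde x(t))$ is a
non-negative supermartingale, and
$\tilde\rho(y)\ge\bE_y\tilde\rho(\tilde x(1))$ for every $y$. The right side is
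positive by Proposition \ref{access}, applied to $A=\{\tilde\rho>0\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We use Harris' theorem in the following form, for which Hairer and Mattingly
\cite{HM2} give a short proof.

\begin{theorem}\label{harris}
Let $P$ be a Markov kernel and $W\ge1$ a measurable function with
$PW\le\frac12W+K$. Suppose that on each sublevel set of $W$ the measures
$P(x,\cdot)$ dominate a common non-zero measure. Then $P$ has a unique invariant
probability measure $\mu$, and $\int W\,d\mu<\infty$. Moreover, there are $C,c>0$
such that $|P^jf-\int f\,d\mu|\le Ce^{-cj}W$ for all $j\ge0$ and all measurable $f$
with $|f|\le W$.
\end{theorem}

The smoothness of $\pi_t$ follows from Proposition \ref{brackets}. Let
$0<\theta<1/T_{\max}$. The function $W=e^{\theta G}$ has compact sublevel sets. By
Theorem \ref{liapunov} and Corollary \ref{small}(a), Theorem \ref{harris} applies to
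$P=P_1$. By uniqueness, the resulting measure $\mu$ does not depend on $\theta$.
Since $\mu P_s$ is also invariant under $P_1$, it equals $\mu$. Thus $\mu$ is the
unique invariant probability measure of the process, and its density is smooth and
positive by Corollary \ref{small}(b).

Write $t=j+s$ with $j$ an integer and $0\le s<1$. If $|f|\le W$, then $|P_sf|\le CW$
by Lemma \ref{apriori}, and $\int P_sf\,d\mu=\int f\,d\mu$. Applying Theorem
\ref{harris} to $P_sf$ gives \eqref{conv}.

For the correlations, note that $\|f\|_{\theta/2}=\|f^2\|_\theta^{1/2}$. By
\eqref{conv} with $\theta/2$ in place of $\theta$,
\[
\int|g|\,\Big|P_tf-\int f\,d\mu\Big|\,d\mu
\le Ce^{-ct}\,\|f^2\|_\theta^{1/2}\|g^2\|_\theta^{1/2}\int e^{\theta G}d\mu\,,
\]
which gives \eqref{corr}. Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{lln}]
The stationary process is ergodic, because $\mu$ is the only invariant probability
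measure. By Birkhoff's theorem, the time averages of $f$ converge almost surely for
$\mu$-almost every starting point, hence for Lebesgue-almost every one. Since
$P_1(x,\cdot)$ has a density, the Markov property at time $1$ gives the assertion
for every $x$. If $f$ is locally bounded, the integral over $[0,1]$ is finite and
does not affect the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\nu$ be the $(p,q)$-marginal of $\mu$, and fix $0<\theta<1/T_{\max}$. A
function $f(p,q)$ of polynomial growth is locally bounded and has
$\|f\|_\theta<\infty$. The first assertion is therefore a case of Corollary
\ref{lln}. For the second, integrate \eqref{conv} over the Gaussian law of $r(0)$,
under which $e^{\theta|r|^2/2}$ is integrable. This gives the bound with
$C_f=C\|f\|_\theta\,e^{\theta H}$, which is $\nu$-integrable because $H\le G$.
\end{proof}

\end{document}
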